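\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textsl{Proof:}\ }
\newcommand{\qed}{\ \rule{4pt}{6pt}\medskip}

\begin{document}

\title{Complex Length and the Zeros of Bergman\\ and Szeg\H o Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Lu Qi-Keng's problem on the zeros of reproducing kernels is solved for
two families of domains. The first is the minimal ball
$N(z)^2=|z|^2+|z\cdot z|<1$ in $\C^n$, $n\ge2$. Its Bergman kernel with
weight $(1-N^2)^\alpha$ is shown to be zero-free exactly when
$\alpha\le0$ and $n+\alpha\le3$, and its Szeg\H o kernel exactly when
$n\le4$. The second is the complex ellipsoid $|z_1|+|z_2|^{2/p}<1$,
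whose Bergman kernel is shown to be zero-free exactly when $p\le2$. This
answers the question of Boas, Fu and Straube on ellipsoids in the case
of $\C^2$ with one exponent equal to $2$. In both families a square root
turns the kernel into a divided difference, which is then estimated in
bipolar coordinates.
\end{abstract}

\section{Motivation and Preliminaries}

The Bergman kernel of a bounded, simply connected plane domain is a
multiple of the derivative of a Riemann map, and so it never vanishes.
In several variables, zeros of the kernel obstruct the global definition
of Bergman's representative coordinates, and Lu Qi-Keng \cite{L66} asked
which domains are free of them. Even convex domains may have zeros
\cite{PY98,BFS99}. Showing that zeros exist usually takes only a
well-chosen slice or limit. Showing that there are \textsl{none}
requires control of every pair of points, and can be hard even when the
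kernel is known in closed form; see the survey \cite{B00}.

Two kinds of domain have served as test cases. One is the
\textsl{minimal ball} of Hahn and Pflug \cite{HP88},
\begin{align*}
\mathcal B_n=\{z\in\C^n\mid N(z)<1\},\qquad
N(z)^2=|z|^2+|z\cdot z|,\qquad n\ge2,
\end{align*}
where $z\cdot z'=\sum z_jz_j'$. We write
$\langle z,z'\rangle=z\cdot\bar z'$. For $\alpha>-1$, let $K_{n,\alpha}$
be the reproducing kernel of the holomorphic functions in
$L^2(\mathcal B_n,(1-N^2)^\alpha dV)$. Let $K_{n,-1}$ be the
\textsl{Szeg\H o kernel}, that is, the kernel of the closure of the
holomorphic polynomials in $L^2$ of surface measure on
$\partial\mathcal B_n$. The other test case is the \textsl{complex
ellipsoid}
\begin{align}\label{ell}
|z_1|^{2/p_1}+\dots+|z_n|^{2/p_n}<1 .
\end{align}
Boas, Fu and Straube \cite{BFS99} asked for which exponents its Bergman
kernel is zero-free. This is also Problem 6 of \cite{B00}.

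In Section \ref{S:kernel} we use the complex length $\sqrt{z\cdot z}$ to
lift $\mathcal B_n$ to the null cone of $\C^{n+1}$. This expresses
$K_{n,\alpha}$ as a divided difference of a function of one variable at
two points $t_1,t_2$.

In Section \ref{S:pairs} we find the pairs which occur. They are exactly
those for which the triangle with vertices $0,t_1,t_2$ has
\textsl{perimeter less than $2$}, whatever the dimension.

In Section \ref{S:zeros} we determine all $(n,\alpha)$ for which
$K_{n,\alpha}$ has a zero (Theorem \ref{T:min}).

In Section \ref{S:ell} we prove that the ellipsoid \eqref{ell} with
exponents $(2,p)$ has a zero-free kernel if and only if $p\le2$
(Theorem \ref{T:ell}). We do not settle the question for general
exponents.

The kernel formulas used below are not new. For the minimal ball, they
and the lifting which produces them are due to Oeljeklaus, Pflug and
Youssfi \cite{OPY97}, Mengotti and Youssfi \cite{MY99} and Youssfi
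\cite{Y02}. The \textsl{unweighted} Bergman case $\alpha=0$ of Theorem
\ref{T:min} is also known. There are no zeros for $n=2$, where
$\mathcal B_2$ is linearly equivalent to $|z_1|+|z_2|<1$ \cite{BFS99}.
There are zeros for $n\ge4$ \cite{PY98}, and the case $n=3$ has just
been shown to be zero-free in \cite{M26}. Theorem \ref{T:min} covers all
the weights and the Szeg\H o kernel, and its proof does not use these
results. For the exponents $(2,p)$, zeros were found in \cite{BFS99}
when $p>2$. Their absence was known for $p=1$, by Bergman's formula
\cite{B36}, and for $p=2$ \cite{BFS99}. Theorem \ref{T:ell} gives the
whole interval $0<p\le2$.

\section{Complex Length and the Kernels of the Minimal Ball}
\label{S:kernel}

Let $\gamma(z)=\sqrt{z\cdot z}$, with either sign. The two points
$Z=(z,\pm i\gamma(z))$ lie on the \textsl{null cone}
\begin{align*}
\mathcal N=\{Z\in\C^{n+1}\mid Z\cdot Z=0\},
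\end{align*}
and they satisfy $|Z|=N(z)$. Thus $\mathcal B_n$ is covered twice by the
part of $\mathcal N$ inside the unit ball. The form
$\Theta=dz_1\wedge\dots\wedge dz_n/Z_{n+1}$ is a constant multiple of
the residue of $dZ/(Z\cdot Z)$. Hence the measure $|\Theta|^2$ on
$\mathcal N$ is invariant under $O(n+1)$ and homogeneous of degree
$2n-2$. This group is transitive on
$\mathcal N_1=\mathcal N\cap\{|Z|=1\}$, so $|\Theta|^2$ is a multiple of
$r^{2n-3}dr\,dm$, where $m$ is the invariant probability measure on
$\mathcal N_1$.

Let $\mathcal P_k$ consist of the restrictions to $\mathcal N$ of the
homogeneous polynomials of degree $k$. It is isomorphic to the space of
harmonic polynomials of degree $k$ in $n+1$ variables. It is therefore
irreducible, of dimension
\begin{align*}
d_k=\frac{(2k+n-1)\,(k+n-2)!}{k!\,(n-1)!}\,.
\end{align*}
The operator on $L^2(m)$ with kernel $\langle Z,Z'\rangle^k$ is
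self-adjoint, has range in $\mathcal P_k$, commutes with the group and
has trace $1$. By Schur's lemma, the reproducing kernel of
$\mathcal P_k$ is $d_k\langle Z,Z'\rangle^k$. The kernel of the subspace
which is odd in $Z_{n+1}$ is then $d_k(t_1^k-t_2^k)/2$, where
\begin{align}\label{t12}
t_1=\langle z,z'\rangle+\gamma(z)\overline{\gamma(z')},\qquad
t_2=\langle z,z'\rangle-\gamma(z)\overline{\gamma(z')}.
\end{align}
The odd elements of $\mathcal P_k$ are the functions $Z_{n+1}F(z)$, with
$F$ a homogeneous polynomial of degree $k-1$ on $\C^n$. Integration in
$r$ gives
\begin{align}\label{norm}
\int_{\mathcal B_n}|F|^2(1-N^2)^\alpha\,dV
=c_{n,\alpha}\,\frac{\Gamma(k+n-1)}{\Gamma(k+n+\alpha)}
\int_{\mathcal N_1}|Z_{n+1}F|^2\,dm ,
\end{align}
with $c_{n,\alpha}>0$ independent of $k$.

To include the Szeg\H o kernel, note that for $z\cdot z\ne0$,
\begin{align*}
\sum_j\Bigl|\frac{\partial N^2}{\partial z_j}\Bigr|^2
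=\Bigl|\bar z+\frac{\overline{z\cdot z}}{|z\cdot z|}\,z\Bigr|^2=2N^2 .
\end{align*}
So $|\nabla N|$ is constant almost everywhere. By the coarea formula,
the surface integral of $|F|^2$ is a constant times
$(k+n-1)\int_{\mathcal B_n}|F|^2dV$. It is therefore given by the right
side of \eqref{norm} with $\alpha=-1$.

Since $\mathcal B_n$ is balanced and the measures are invariant under
$z\to e^{i\theta}z$, each of our Hilbert spaces is the orthogonal sum of
its spaces of homogeneous polynomials. Put
\begin{align*}
\mu=n+\alpha\ge1,\qquad \nu=\mu+1 .
\end{align*}
We divide the odd kernels by $Z_{n+1}\bar Z'_{n+1}=(t_1-t_2)/2$ and add
them with the factors prescribed by \eqref{norm}. This gives the formula
of \cite{OPY97,MY99,Y02} in the following form.

\begin{prop}\label{P:kernel}
For $n\ge2$ and $\alpha\ge-1$, $K_{n,\alpha}(z,z')$ is a positive
constant times
\begin{align*}
\frac{f(t_1)-f(t_2)}{t_1-t_2}\,,
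\end{align*}
read as $f'(t_1)$ when $t_1=t_2$, where
\begin{align}\label{f}
f(t)=\sum_{k=0}^\infty(2k+n-1)\frac{\Gamma(k+\mu)}{k!\,\Gamma(\mu)}\,t^k
=\frac{2\mu}{(1-t)^\nu}-\frac{\nu+\alpha}{(1-t)^\mu}\,.
\end{align}
\end{prop}

\section{Admissible Pairs and Bipolar Coordinates}
\label{S:pairs}

We call $(t_1,t_2)$ \textsl{admissible} if it arises through \eqref{t12}
from two points of $\mathcal B_n$, for some choice of the square roots.

\begin{prop}\label{P:tri}
For every $n\ge2$, the pair $(t_1,t_2)$ is admissible if and only if
\begin{align}\label{per}
|t_1|+|t_2|+|t_1-t_2|<2 .
\end{align}
\end{prop}

\pf By homogeneity, it suffices to show that points with $N(z)=N(z')=1$
give perimeters at most $2$, and that they give every pair of perimeter
exactly $2$. Multiplying $z$ or $z'$ by a phase rotates the triangle, so
we may take $\gamma(z),\gamma(z')\ge0$. Then
\begin{align*}
\sqrt2\,z=e_1+i\cos\theta\,e_2,\qquad
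\sqrt2\,z'=e_1'+i\cos\theta'\,e_2',
\end{align*}
where $e_1,e_2$ and $e_1',e_2'$ are orthonormal pairs in $\R^n$ and
$\theta,\theta'\in[0,\pi]$. With $O_{jk}=e_j\cdot e_k'$ we have
\begin{align*}
t_1-t_2&=\sin\theta\sin\theta',\\
t_1+t_2&=O_{11}+O_{22}\cos\theta\cos\theta'
+i\,(O_{21}\cos\theta-O_{12}\cos\theta').
\end{align*}
The perimeter is a convex function of the real $2\times2$ contraction
$O$, so it is largest at an orthogonal matrix. Replacing $\theta'$ by
$\pi-\theta'$ if necessary, we may take $O$ to be the rotation through
an angle $\chi$. Then
\begin{align*}
t_1+t_2=(1+\cos\theta\cos\theta')\cos\chi
+i\,(\cos\theta+\cos\theta')\sin\chi .
\end{align*}
As $\chi$ varies, this point runs over an ellipse, possibly degenerate,
with foci $\pm\sin\theta\sin\theta'$. Therefore
$|t_1|+|t_2|=1+\cos\theta\cos\theta'$, and the perimeter is
$1+\cos(\theta-\theta')\le2$. Taking $\theta=\theta'$ and all $\chi$, we
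obtain every pair of perimeter $2$ with $t_1-t_2\ge0$. \qed

In particular $|t_j|<1$, so the numbers $\sigma_j=1-t_j$ lie in the
right half-plane. Using principal logarithms, any two points of this
half-plane can be written as
\begin{align}\label{bip}
\sigma_1=ge^{w},\qquad \sigma_2=ge^{-w},\qquad
\re g>0,\quad w=x+i\phi,\quad |\phi|<\pi/2 .
\end{align}
Here $2x$ and $2\phi$ are the \textsl{bipolar coordinates} of the point
$1$ with respect to the foci $t_1,t_2$. From now on we abbreviate
\begin{align*}
S=\sinh x,\quad C=\cosh x,\quad s=\sin\phi,\quad c=\cos\phi,
\quad\tau=\tan\phi ,
\end{align*}
so that
\begin{align}\label{mod}
|\sinh w|^2=S^2+s^2,\qquad |\cosh w|^2=S^2+c^2 .
\end{align}
Let
\begin{align*}
X=\frac{\sigma_1+\sigma_2}2=g\cosh w,\qquad
h=\frac{\sigma_1-\sigma_2}2=g\sinh w .
\end{align*}
The sum $|t_1|+|t_2|$ is at least as large as each of $|t_1+t_2|$,
$|t_1-t_2|$ and $|t_1+\bar t_2|$. With \eqref{per}, the first of these
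gives $|1-X|+|h|<1$. So every admissible pair satisfies
\begin{gather}
|h|<\re X,\qquad |X|+|h|<2,\label{Ga}\\
|h|<1/2,\label{Gb}\\
(1-\re X)^2+(\im h)^2<(1-|h|)^2.\label{Gc}
\end{gather}
By \eqref{mod} and \eqref{Ga}, it also has $|\phi|<\pi/4$.

\section{Zeros of the Weighted Bergman and Szeg\H o Kernels}
\label{S:zeros}

Inserting \eqref{bip} into \eqref{f}, we find
\begin{align}\label{dd}
\frac{f(t_1)-f(t_2)}{t_1-t_2}
=\frac{2\mu\sinh\nu w-(\nu+\alpha)\,g\sinh\mu w}{g^{\nu+1}\sinh w}\,.
\end{align}
Note that $\nu+\alpha\ge n-1>0$, and set
\begin{align*}
\lambda=\frac{2\nu}{\nu+\alpha}\,.
\end{align*}
Zeros arise in two ways.

\begin{itemize}
\item
Let $\alpha>0$. Then $1<\lambda<2$, and \eqref{dd} vanishes at $w=0$,
$g=\lambda$. The corresponding pair $t_1=t_2=1-\lambda$ is admissible.

\item
Let $\nu>4$. Choose
$0<\phi_1<\pi/\nu<\phi_2<\min(\pi/4,\,2\pi/\nu)$, and take $w=i\phi$ with
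$\phi_1\le\phi\le\phi_2$ and $g>0$ small. The perimeter is
$2-2g(c-s)+O(g^2)$, so these pairs are admissible. The expression
\eqref{dd} is real and has opposite signs at $\phi_1$ and $\phi_2$.
Hence it vanishes in between.
\end{itemize}

In the remaining range we have $\lambda\ge2$ and $2\le\nu\le4$. On the
strip $|\phi|<\pi/4$, the function
\begin{align*}
H(w)=\frac{\mu\sinh\nu w}{\nu\sinh\mu w}\,,\qquad H(0)=1,
\end{align*}
is then holomorphic, and \eqref{dd} vanishes if and only if
\begin{align}\label{zero}
g=\lambda H(w).
\end{align}
We need bounds on $H$ which do not depend on $\nu$. For
$0\le\phi<\pi/4$, define $\kappa\in(0,1]$ by
\begin{align}\label{kappa}
\kappa=\frac{3\sin4\phi}{4\sin3\phi}\,,\qquad\text{so that}\qquad
\kappa c=\frac{3(1-\tau^2)}{(1+\tau^2)(3-\tau^2)}\,.
\end{align}

\begin{prop}\label{P:H}
Let $2\le\nu\le4$, $x\ge0$ and $0\le\phi<\pi/4$. Then
\begin{align*}
\im H(w)\ge0,\qquad |H(w)|\ge\kappa,\qquad
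|H(w)\sinh w|^2\ge S^2+\kappa^2s^2 .
\end{align*}
\end{prop}

\pf We may assume $w\ne0$. With $r=\mu+\nu$, the imaginary part of $H$
has the sign of
\begin{align*}
2\im(\sinh\nu w\,\sinh\mu\bar w)
=\sinh rx\,\sin\phi-\sinh x\,\sin r\phi .
\end{align*}
This is nonnegative because $\sinh rx\ge r\sinh x$ and
$\sin r\phi\le r\sin\phi$.

For $0<b\le4$, let $U_b=b^{-2}\sinh^2bx$ and $V_b=b^{-2}\sin^2b\phi$.
Then $U_b$ increases with $b$ and $V_b$ decreases. Since
$\log(\sin t/t)$ is concave on $(0,\pi)$ and $\nu\le4$, we also have
$V_\nu\ge\kappa^2V_\mu$. Using $\kappa\le1\le\mu$, we obtain
\begin{align*}
|H|^2=\frac{U_\nu+V_\nu}{U_\mu+V_\mu}
\ge\frac{U_\mu+\kappa^2V_\mu}{U_\mu+V_\mu}
\ge\frac{U_1+\kappa^2V_1}{U_1+V_1}
=\frac{S^2+\kappa^2s^2}{S^2+s^2}\,.
\end{align*}
Both remaining bounds follow. \qed

\begin{thm}\label{T:min}
Let $n\ge2$ and $\alpha\ge-1$. The kernel $K_{n,\alpha}$ has no zeros on
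$\mathcal B_n\times\mathcal B_n$ if and only if
\begin{align}\label{range}
\alpha\le0\qquad\text{and}\qquad n+\alpha\le3 .
\end{align}
In particular, the Szeg\H o kernel of $\mathcal B_n$ is zero-free if and
only if $n\le4$.
\end{thm}

\pf We have seen that there are zeros when \eqref{range} fails. Assume
\eqref{range}, and suppose that an admissible pair satisfies
\eqref{zero}. Exchanging the two points and conjugating both if
necessary, we may take $x\ge0$ and $0\le\phi<\pi/4$, so $0\le\tau<1$.
Since $\lambda\ge2$ and $(1+\tau^2)(3-\tau^2)\le4$, Proposition
\ref{P:H} and \eqref{kappa} give
\begin{align}\label{low}
|g|\ge2\kappa,\qquad |h|^2\ge4S^2+B^2,\qquad
B\equiv\tfrac32\,\tau(1-\tau^2).
\end{align}
We reach a contradiction in each of three ranges of $\tau$.

\smallskip
\textsl{Case 1: $0\le\tau\le2/5$.} Here $2\tau+\tau^2\le1$. By
\eqref{mod}, \eqref{kappa} and \eqref{low},
\begin{align*}
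|X|+|h|\ge2\kappa c\,(1+\tau)
\ge\frac{2(1+\tau)(1-\tau^2)}{1+\tau^2}\ge2,
\end{align*}
contrary to \eqref{Ga}.

\smallskip
\textsl{Case 2: $2/5\le\tau\le2/3$.} The function $B$ is concave in
$\tau$, with values $63/125$ and $5/9$ at the endpoints. Hence
$|h|\ge B>1/2$, contrary to \eqref{Gb}.

\smallskip
\textsl{Case 3: $2/3\le\tau<1$.} By \eqref{Gb} and \eqref{low}, we have
$B<1/2$ and $S^2<1/16$. Let
\begin{align*}
J=1+S^2/c^2\le1+2S^2 .
\end{align*}
By convexity, $(1+2S^2)^4\le1+16S^2$ for $S^2\le1/16$. Therefore
\begin{align}\label{hlow}
|h|\ge B\sqrt{1+16S^2}\ge BJ^2 .
\end{align}

Next we bound $|h|$ from above. Both $g=\lambda H(w)$ and $\cosh w$ lie
in the closed first quadrant, so $\im X\ge0$. Moreover
$\re\tanh w\ge0$, and
\begin{align*}
k\equiv\im\tanh w=\frac{sc}{S^2+c^2}=\frac\tau J\,.
\end{align*}
From $h=X\tanh w$ it follows that $\im h\ge k\re X$. Write
$\re X=|h|+d$, where $d>0$ by \eqref{Ga}. Then \eqref{Gc} gives
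$d\,(2-2|h|-d)>k^2(|h|+d)^2$. Dropping the terms in $d^2$, we obtain
\begin{align*}
2d\,\bigl[\,1-(1+k^2)|h|\,\bigr]>k^2|h|^2 .
\end{align*}
The bracket is thus positive. Also $d\le|X|-|h|=\delta|h|$, where
\begin{align*}
\frac1\delta=\frac{|\sinh w|\,(|\cosh w|+|\sinh w|)}{c^2-s^2}
\ge\frac{J\tau}{1-\tau}\,,
\end{align*}
because $|\cosh w|=c\sqrt J$ and $|\sinh w|\ge s\sqrt J$. Consequently
\begin{align*}
\frac1{|h|}>1+k^2+\frac{k^2}{2\delta}
\ge\frac1{J^2}\Bigl[\,1+\tau^2+\frac{\tau^3}{2(1-\tau)}\Bigr].
\end{align*}
Together with \eqref{hlow}, this yields
\begin{align*}
1>B\Bigl[\,1+\tau^2+\frac{\tau^3}{2(1-\tau)}\Bigr]
=\tfrac34\,\tau\,(2+\tau^3-\tau^4)\ge\tfrac32\,\tau\ge1,
\end{align*}
which is absurd. \qed

Two consequences are worth recording.

\begin{itemize}
\item
The convex domain $\mathcal B_4$ has a zero-free Szeg\H o kernel,
although each of its kernels $K_{4,\alpha}$ with $\alpha>-1$ has zeros.

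\item
The Bergman kernels of $\mathcal B_2$ and $\mathcal B_3$ lie on the edge
of the zero-free range. Indeed, the Bergman kernel of the domain
$N(z)^2+|\zeta|^{2/\alpha}<1$ in $\C^{n+1}$ restricts on $\zeta=0$ to a
multiple of $K_{n,\alpha}$. It therefore has zeros for \textsl{every}
$\alpha>0$ and every $n\ge2$.
\end{itemize}

\section{Extension to Complex Ellipsoids}
\label{S:ell}

We turn to the domains
\begin{align*}
\mathcal E_p=\{z\in\C^2\mid |z_1|+|z_2|^{2/p}<1\},\qquad p>0 .
\end{align*}
For $z,z'\in\mathcal E_p$, put
\begin{align*}
u=\sqrt{z_1\bar z_1'}\,,\qquad y=z_2\bar z_2',\qquad v=|y|^{1/p}.
\end{align*}
The Cauchy--Schwarz inequality gives $|u|+v<1$. The monomials
$z_1^{j-1}z_2^{k-1}$, $j,k\ge1$, form an orthogonal basis of the Bergman
space, with squared norms
$2p\pi^2\,\Gamma(2j)\Gamma(pk)/\Gamma(2j+pk+1)$. Summing first over $j$
by the binomial theorem, we again obtain a divided difference (compare
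\cite{BFS99}):
\begin{align}\label{Kp}
K(z,z')=\frac1{2p\pi^2}\,\frac{G(1-u)-G(1+u)}{2u}\,.
\end{align}
Here, for $\re\sigma>0$ and $|\sigma|>v$,
\begin{align*}
G(\sigma)=\sum_{k=1}^\infty\frac{pk\,(pk+1)\,y^{k-1}}{\sigma^{pk+2}}
=\frac p{\sigma^{p+2}}\,\frac{p+1+(p-1)q}{(1-q)^3}\,,\qquad
q=\frac y{\sigma^p}\,.
\end{align*}
Since $|q|<1$, $G$ has no zeros. Its logarithmic derivative is given by
\begin{align}
R\equiv-\frac{\sigma G'}G
&=p+2+\frac{3pq}{1-q}+\frac{p(p-1)q}{p+1+(p-1)q}\label{R1}\\
&=\frac32\,W+\frac{1-p^2}{2W}\,,\qquad
W=1+p\,\frac{1+q}{1-q}\,.\label{R2}
\end{align}
Let $\Delta(D)$ be the closed disk with diameter $[0,D]$. Its nonzero
points are those with $\re(1/\zeta)\ge1/D$. These disks are additive:
$\Delta(D_1)+\Delta(D_2)=\Delta(D_1+D_2)$.

\begin{prop}\label{P:R}
Let $0<p\le2$, $\re\sigma>0$ and $|\sigma|>v$. Then
\begin{align*}
\re R>0\qquad\text{and}\qquad
R\in\Delta\Bigl(4+\frac{3v}{|\sigma|-v}\Bigr).
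\end{align*}
\end{prop}

\pf We have $\re W>1$, hence $0<\re(1/W)<1$. Since $1-p^2\ge-3$,
\eqref{R2} gives $\re R>0$ for every $q$ in the unit disk.

The second claim is clear if $v=0$. Otherwise let $e^\ell=|\sigma|/v$
and $\rho=|q|=e^{-p\ell}$. We must show that $R\in\Delta(D)$ with
$D=4+3/(e^\ell-1)$.

Suppose $p\le1$. Then $W\in\Delta(1+p\coth(p\ell/2))$ and
$1/W\in\Delta(1)$. Since $t\coth t$ increases,
$p\coth(p\ell/2)\le\coth(\ell/2)$. So by \eqref{R2},
\begin{align*}
R\in\Delta\Bigl(2+\frac32\coth\frac\ell2\Bigr)
=\Delta\Bigl(\frac72+\frac3{e^\ell-1}\Bigr)\subset\Delta(D).
\end{align*}

Suppose $1\le p\le2$. Each fraction in \eqref{R1} maps $|q|\le\rho$ to a
disk with a real diameter, whose left and right ends are the images of
$-\rho$ and $\rho$. The sum therefore lies in the disk whose diameter
joins the values of $R$ at $q=\pm\rho$. The value at $-\rho$ is
positive, and the value at $\rho$ is at most
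\begin{align*}
p+2+\frac{3p}{e^{p\ell}-1}+\frac23\,(p-1)\,e^{-\ell}.
\end{align*}
This is convex in $p$, because $t/(e^t-1)$ is convex. At $p=1$ it equals
$D-1$. At $p=2$ it equals $D-3/(e^\ell+1)+\frac23e^{-\ell}<D$. Hence it
is at most $D$ throughout. \qed

\begin{thm}\label{T:ell}
The Bergman kernel of $\mathcal E_p$ has no zeros if and only if
$p\le2$, that is, if and only if $\mathcal E_p$ is convex.
\end{thm}

\pf If $p>2$, then \eqref{Kp} vanishes at $y=0$,
$u=i\tan\frac\pi{p+2}$, as was found in \cite{BFS99}.

Let $p\le2$. For $u=0$ the kernel is a multiple of $G'(1)$, which is
nonzero by Proposition \ref{P:R}. Suppose that $u\ne0$ and
$G(1+u)=G(1-u)$. Write $1\pm u=ge^{\pm w}$ as in \eqref{bip}. Then
$g\cosh w=1$ and $g\sinh w=u$, so $w\ne0$ and $|\phi|<\pi/4$. Changing
the sign of $u$, and conjugating $u$ and $y$, we may take $x,\phi\ge0$.

The path $\sigma(t)=ge^{tw}$, $-1\le t\le1$, stays in the right
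half-plane and has $|\sigma(t)|\ge1-|u|>v$. Let $R_0$ be the mean of $R$
with respect to $t$. The increment of $\log G$ along the path is
$-2wR_0$, so $wR_0=i\pi j$ for an integer $j$. Since $\re R_0>0$, we
have $j\ne0$ and
\begin{align}\label{per2}
0<\re\frac1{R_0}=\frac\phi{\pi j}\le\frac\phi\pi\,.
\end{align}
In particular $\phi>0$.

We now locate $R_0$. Define
\begin{align*}
E=\frac1{|\cosh w|-|\sinh w|}=\frac{|\cosh w|+|\sinh w|}{\cos2\phi}\,,
\qquad M=\frac1{c-s}-1>0 .
\end{align*}
Then $v<1-|u|=|g|/E$. From $|\cosh w|\ge cC$ and
$|\sinh w|^2=c^2S^2+s^2C^2$ we get
\begin{align*}
(E-C)\cos2\phi\ge(c-\cos2\phi)\,C+\sqrt{c^2S^2+s^2C^2}\,.
\end{align*}
Here $c\ge\cos2\phi$, so the square of the right side is at least
$c^2S^2+(c+s-\cos2\phi)^2C^2$. It follows that $E>C$ and
\begin{align}\label{EM}
(E-e^x)(E-e^{-x})=(E-C)^2-S^2\ge M^2C^2 .
\end{align}
Thus $E>e^x$. We use the inequality $\log(a/b)\le(a-b)/\sqrt{ab}$, valid
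for $a\ge b>0$. With \eqref{EM} it gives
\begin{align*}
\frac12\int_{-1}^1\frac{v\,dt}{|\sigma(t)|-v}
\le\frac12\int_{-1}^1\frac{dt}{Ee^{tx}-1}
=\frac1{2x}\log\frac{E-e^{-x}}{E-e^x}
\le\frac{S}{xMC}\le\frac1M\,.
\end{align*}
For $x=0$ the same bound holds because $E-1=M$. Averaging the disks of
Proposition \ref{P:R}, we conclude that
\begin{align*}
R_0\in\Delta\Bigl(4+\frac3M\Bigr)
=\Delta\Bigl(1+\frac3{1-c+s}\Bigr).
\end{align*}
By \eqref{per2}, this forces $\phi\,[\,1+3/(1-c+s)\,]\ge\pi$, or
\begin{align*}
\Psi(\phi)\equiv(\pi-\phi)(1-\cos\phi+\sin\phi)-3\phi\le0 .
\end{align*}
However, $\Psi(0)=\Psi(\pi/4)=0$ and $\Psi'(0)=\pi-3>0$, while on
$[0,\pi/4]$,
\begin{align*}
\Psi'''=-3(c-s)-(\pi-\phi)(c+s)<0 .
\end{align*}
So $\Psi'$ is strictly concave and changes sign exactly once, from
positive to negative. Hence $\Psi>0$ on $(0,\pi/4)$, a contradiction.
\qed

The exponent $p_1=2$ entered through \eqref{Kp}, which has only two
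terms. The argument does not decide whether \textsl{every} convex
ellipsoid \eqref{ell} in $\C^2$ has a zero-free kernel.

\end{document}
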